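\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\as}{\alpha_s}
\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{1.5cm}
{\large\bf Light Quark Masses from Soft Pions\\[2mm] in Quarkonium Decays}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\vskip 3.5cm
{\bf Abstract}
\end{center}
\begin{quotation}
It has been argued that quarkonium decays cannot resolve the
Kaplan--Manohar ambiguity in $m_u/m_d$ without a nonperturbative QCD
calculation, however large the heavy quark mass $m$ is. We show that there
is a quarkonium decay which does resolve it. Let $H$ be the pseudoscalar
ground state of two different heavy flavors. The scalar form factor of
$H\to\pi^0\ell\nu$, continued to zero pion energy, equals
$F_\pi M_\pi^2(m_d-m_u)/(m_d+m_u)$ times a perturbative coefficient, which
we compute in closed form at leading order. The relation holds to all orders
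in $m_s$. Its nonperturbative corrections are of relative order
$M_\pi^2/\Lambda^2$ and $\Lambda^2/m^2$, where $\Lambda$ is a hadronic scale.
For $\psi'\to J/\psi\,\pi^0(\eta)$, we show that the large instanton
correction proposed by Choi cancels at leading order, and that the whole
matrix element held responsible for it is of order $\as$. These results are
asymptotic in $m$, and they do not provide a new numerical value of $m_u/m_d$.
\end{quotation}
\end{titlepage}
\setcounter{page}{2}

Chiral symmetry does not distinguish the light quark mass matrix
$M={\rm diag}(m_u,m_d,m_s)$ from
\begin{equation}
\bar M=M+\omega M_I,\qquad
M_I=\frac{1}{4\pi F_\pi}\,{\rm diag}(m_dm_s,\;m_um_s,\;m_um_d),
\label{KM}
\end{equation}
where $F_\pi\simeq 92$ MeV \cite{kaplan}. Instantons generate a term of just
this form \cite{georgi}. For $\omega$ of order unity, the replacement
$M\to\bar M$ makes a large change in
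\[
z=\frac{m_d-m_u}{m_d+m_u},
\]
so a chiral analysis with free second order coefficients cannot even exclude
$m_u=0$.

Donoghue and Wyler \cite{donoghue} noticed that the matrix elements
$\vev{\phi|G\tilde G|0}$ ($\phi=\pi^0,\eta$) do distinguish $M$ from
$\bar M$. They proposed to measure their ratio in $\psi'\to J/\psi\,\phi$,
using the multipole expansion \cite{vz}. Choi \cite{choi} objected that the
amplitude contains a second matrix element. He argued that instantons give it
a large effect, and concluded that a nonperturbative calculation is
unavoidable. Luty and Sundrum \cite{luty} went further. The energy released
in these transitions is comparable to the level spacing, so infinitely many
operators contribute even in the heavy quark limit.

Later work has not removed this obstacle. Guo, Hanhart and Mei{\ss}ner found
large charmed meson loop effects in the $\psi'$ decays \cite{guo1}, and
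proposed $\Upsilon(4S)\to h_b\,\phi$ instead \cite{guo2}. That method gives a
combination of $z$ and $(m_u+m_d)/m_s$ at next-to-leading chiral order, with
an estimated error of 23\%. It keeps only the lowest local operator, and it
needs a model for the chiral coefficient $L_{14}$. Pineda and Tarr\'us
Castell\`a \cite{pineda} replace the local expansion by a hypothesis on the
couplings of hybrid states. Lattice QCD has meanwhile determined $m_u/m_d$
and excluded $m_u=0$ \cite{lattice}, by a nonperturbative calculation. To our
knowledge, no quarkonium decay has been shown to determine $z$ in a
controlled expansion without one.

Here we exhibit such a decay. Let $H$ be the $^1S_0$ ground state of a heavy
quark $Q_1$ and a heavy antiquark $\bar Q_2$, as in the $B_c$ system. Their
masses $m_1\neq m_2$ are both of order $m$, and we take $m$ large with
$m_1/m_2$, the light quark masses and the hadronic scale $\Lambda$ fixed.
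Electromagnetism is neglected. Let $f_H$ and $r_0$ be the decay constant and
the Bohr radius of $H$. Let $f_0(p_0)$ be the scalar form factor of
$H\to\pi^0\ell\nu$, as a function of the pion energy in the rest frame of
$H$. For any fixed energy $\Delta\geq M_\pi$, the combination
\begin{equation}
\bar f_0=4f_0(\Delta)-6f_0(2\Delta)+4f_0(3\Delta)-f_0(4\Delta)
\label{fbar}
\end{equation}
involves only the physical region. Our main result is
\begin{equation}
\frac{m_d-m_u}{m_d+m_u}
=\frac{11475}{3896\,\pi^2}\;\frac{m_1+m_2}{|m_1-m_2|}\;
\frac{|\bar f_0|}{f_H\,r_0^4\,F_\pi M_\pi^2}\;(1+\delta),
\label{main}
\end{equation}
where\footnote{Power estimates are understood up to logarithms. Since
$\as(m)\sim1/\ln(m/\Lambda)$, the scales $m$, $m\as$, $m\as^2$ all count as
$m$. The natural scale in the last term of eq.~(\ref{err}) is the binding
energy.}
\begin{equation}
\delta=O(\as\ln\as)+O(M_\pi^2/\Lambda^2)+O(\Lambda^2/m^2).
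\label{err}
\end{equation}
The first term of $\delta$ is calculable order by order in perturbation
theory. No expansion in $m_s$ is made and no unknown chiral coefficient
appears. On the way to eq.~(\ref{main}), we also evaluate the instanton
effect discussed in ref.~\cite{choi}, and find that its leading term cancels.

Our tools are the Ward identities, the renormalization group, and the
standard operator product expansion for a Coulombic bound state
\cite{peskin,vl,pnrqcd}. The idea of letting leptons carry away the large
energy, so that the light hadrons stay soft, was used for pion pairs in
refs.~\cite{ma,voloshin04}. The decays $B_c\to\phi\,\ell\nu$ and
$B_c\to\eta'\ell\nu$ have been studied with perturbative two-gluon production
of the meson \cite{annih}. The new ingredients here are the isolation of
$G\tilde G$ through the dependence on $p_0$, and the calculation of its
coefficient.

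We begin with some facts about the light quark sector. Define
\[
T=\frac{g^2}{32\pi^2}\,G^a_{\mu\nu}\tilde G^{a\mu\nu}
=\pm\frac{g^2}{8\pi^2}\,E^a_iB^a_i,\qquad
J_\mu=\sum_{q=u,d,s}\bar q\gamma_\mu\gamma_5q,
\]
where the sign depends on conventions, and write
$\vev{\phi|T|0}=t(\phi)$ and $\vev{\phi|J_\mu|0}=-ip_\mu F_0(\phi)$.
Operators are renormalized by minimal subtraction. For each flavor,
\begin{equation}
\partial^\mu(\bar q\gamma_\mu\gamma_5q)=2m_q\,\bar qi\gamma_5q+2T .
\label{anomaly}
\end{equation}
Put $\vev{\pi^0|\bar q\gamma_\mu\gamma_5q|0}=-ip_\mu F_q$ and
$\vev{\pi^0|\bar qi\gamma_5q|0}=P_q$, so that $F_\pi=(F_u-F_d)/2$. Adding
$m_d$ times eq.~(\ref{anomaly}) for $u$ to $m_u$ times the same equation for
$d$, we obtain the exact identity
\begin{equation}
t(\pi^0)=\frac z2F_\pi M_\pi^2+\frac14(F_u+F_d)M_\pi^2
-\frac{m_um_d}{m_u+m_d}(P_u+P_d).
\end{equation}
The sums $F_u+F_d$ and $P_u+P_d$, like $F_0(\pi^0)$, are matrix elements of
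isoscalar operators. They vanish for $m_u=m_d$, and are $O(m_d-m_u)$ in the
two-flavor chiral expansion at fixed $m_s$ \cite{gasser}. This gives the
known relation \cite{gtw,choi}
\begin{equation}
t(\pi^0)=\frac z2F_\pi M_\pi^2\left[1+O(M_\pi^2/\Lambda^2)\right],\qquad
\frac{F_0(\pi^0)M_\pi^2}{t(\pi^0)}=O(M_\pi^2/\Lambda^2),
\label{tpi}
\end{equation}
which holds to all orders in $m_s$. The problem is to measure $t(\pi^0)$.

We will need the gauge invariant operators which can create $\phi$ from the
vacuum, and which are chirally invariant when $M$ is treated as a spurion.
They must be even under charge conjugation. Up to dimension four they are
\begin{equation}
J_\mu;\qquad T,\quad \partial_\mu J_\nu,\quad \bar qMi\gamma_5q .
\label{list}
\end{equation}
Indeed, the matrix element of $G_{\mu\nu}G_{\rho\sigma}$ is proportional to
$\epsilon_{\mu\nu\rho\sigma}t(\phi)$. The operator
$\bar q\gamma_\mu\gamma_5\overleftrightarrow{D}_{\!\nu}q$ is odd under charge
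conjugation. True tensors of rank at most two, and antisymmetric tensors of
rank two, have no such matrix element. The last operator in (\ref{list}) can
be eliminated by eq.~(\ref{anomaly}), and we shall do so.

Let us first apply this to $\psi'\to J/\psi\,\phi$. When only the lowest
local operator of the multipole expansion is kept, the amplitude is
proportional to $\vev{\phi|g^2E^a_kD_kB^a_i|0}=p_iX(\phi)$. In the notation
of ref.~\cite{choi},
\begin{equation}
X=A+B,\qquad A(\phi)=\frac{8\pi^2i}{3}\,t(\phi),\qquad
p_iB(\phi)=-\vev{\phi|g^2B^a_iD_kE^a_k|0}.
\end{equation}
The chiral expansions are $A=a\vev{M\phi}+\alpha\vev{M_I\phi}+\ldots$ and
$B=b\vev{M\phi}+\beta\vev{M_I\phi}+\ldots$, where the brackets now denote a
flavor trace. The data fix $R_X=X(\pi^0)/X(\eta)$, whereas $z$ is fixed by
$R_A=A(\pi^0)/A(\eta)$. The result of ref.~\cite{choi} is
\begin{equation}
z\simeq0.54\,\frac{R_A}{R_X}
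=0.54\left(1+\frac{m_s}{4\pi F_\pi}\,\delta\xi\right),\qquad
\delta\xi=\frac23\left(\frac{\alpha+\beta}{a+b}-\frac\alpha a\right)+\ldots,
\label{choi}
\end{equation}
where the omitted terms are not affected by the instanton-induced mass.
There $\delta\xi$ was left as an unknown number of order one, to which
instantons were said to contribute $2\omega$, with $\omega$ as large as 2 or 3.

We claim that $\delta\xi=O(\as)$, where the coupling is taken at the scale
$\mu$ at which the operators are renormalized. In the multipole expansion
$\mu$ is of the order of the binding energy. The equation of motion turns
the operator in $B(\phi)$ into $g^2$ times the $(i00)$ component of
$\bar q\,g\tilde G_{\mu\nu}\gamma_\rho q$, up to a sign. By Lorentz
invariance and parity, the matrix element of this tensor is a multiple of
$p_\mu g_{\nu\rho}-p_\nu g_{\mu\rho}$. Contracting $\nu$ with $\rho$, and
defining
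\[
O_\mu=\sum_q\bar q\,g\tilde G_{\mu\nu}\gamma^\nu q,\qquad
\vev{\phi|O_\mu|0}=p_\mu w(\phi),
\]
we find $|B|=g^2|w|/3$, or
\begin{equation}
\left|\frac{B(\phi)}{A(\phi)}\right|
=\frac{\as(\mu)}{2\pi}\left|\frac{w(\phi)}{t(\phi)}\right| .
\label{BA}
\end{equation}
The extra coupling constant was noticed in ref.~\cite{vz}. It was objected in
ref.~\cite{choi} that the matrix element may compensate for it. We must
therefore show that $w$ stays bounded as $\mu$ grows.

Modulo the equations of motion, $O_\mu$ is the only singlet axial vector of
dimension five and even charge conjugation which is neither a total
derivative nor proportional to $M$. Its one-loop anomalous dimension with
respect to $\ln\mu^2$ is $(32/9+2n_f/3)\,\as/4\pi$, with the sign that makes
its forward matrix elements decrease \cite{twist4}. Between the vacuum and
$\phi$ we must add its mixing with
\begin{equation}
\partial_\mu T,\quad \partial_\mu\partial\!\cdot\!J,\quad\partial^2J_\mu,
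\quad\bar qM^2\gamma_\mu\gamma_5q,\quad \vev{M^2}J_\mu .
\label{mix}
\end{equation}
The total derivatives here follow from (\ref{list}). The remaining operator
linear in $M$, namely
$\bar qM\sigma_{\mu\nu}\gamma_5\overleftrightarrow{D}^{\nu}q$, reduces to
(\ref{mix}) by the Dirac equation.

All the mixing coefficients are $O(\as)$. This needs checking only for
$\partial_\mu T$, since $T$ already contains $g^2$. The one-loop graph for
$O_\mu$ with two external gluons is $\tilde G$ times the vacuum polarization
of the color current. Its divergence is proportional to
$g^2\tilde G_{\mu\nu}D_\rho G^{\rho\nu}$, that is, to $g^2O_\mu$. Mixing with
$\partial_\mu T$ thus starts at two loops, which is $O(\as)$. For $n_f=3$ we
then have
\begin{equation}
\frac{dw}{d\ln\mu^2}=-\frac{\as}{4\pi}
\left[\left(\frac{50}{9}+O(\as)\right)w-u(\mu)\right],
\label{RG}
\end{equation}
where $u$ is a combination of the matrix elements of (\ref{mix}) with bounded
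coefficients.

These matrix elements are bounded as $\mu\to\infty$. The masses decrease,
and $\bar qMi\gamma_5q$ does not run. The current $J_\mu$ has a finite limit
because its anomalous dimension is $O(\as^2)$ \cite{kodaira}. By
eq.~(\ref{anomaly}), $T$ has a finite limit too. Once $\mu$ is large enough
for the coefficient of $w$ in the square bracket of eq.~(\ref{RG}) to exceed
5, $|w|$ decreases whenever $|w|>\sup|u|/5$. Hence $w$ is bounded, and
eq.~(\ref{BA}) gives
\begin{equation}
\frac{R_X}{R_A}=\frac{1+B(\pi^0)/A(\pi^0)}{1+B(\eta)/A(\eta)}
=1+O(\as(\mu)).
\label{RXRA}
\end{equation}
This concerns the exact matrix elements, so it includes all orders in $M$ and
instantons of every size. The mixing coefficients do not depend on the
masses, so the argument also applies term by term in the chiral expansion.
In particular $b/a$ and $\delta\xi$ are $O(\as)$.

It is instructive to see what happens to the contribution $2\omega$. As in
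ref.~\cite{choi}, we integrate out a dilute gas of small instantons and keep
the induced mass $\omega e^{i\theta}M_I$, where $\theta$ is the vacuum angle.
A matrix element changes in two ways. The mass in its first order term
becomes $\bar M$, and there is also a direct term, in which the operator is
inserted on the instanton itself.

For $A$ both terms are fixed by symmetry, since $T$ is generated by
differentiating with respect to $\theta$. After an axial rotation, the first
order term depends on $\theta$ through
$e^{-i\theta/3}(M+\omega e^{i\theta}M_I)$. The derivative of this matrix at
$\theta=0$ is $-\frac i3(M-2\omega M_I)$. Thus
\begin{equation}
A(\phi)=a\vev{\bar M\phi}-3a\omega\vev{M_I\phi}+\ldots,
\end{equation}
and the second term is the direct one. It is of order $g^0$, because
$gG_{\mu\nu}$ is of order one on an instanton. The operator in $B$, however,
vanishes identically on an instanton, which obeys $D_kE_k=0$.\footnote{The
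vanishing of $D^\mu G_{\mu\nu}$ on an instanton has been used to estimate
higher twist nucleon matrix elements in ref.~\cite{balla}.} Its direct term
comes from the quark current, through $g^2O_\mu$, and is $O(g^2)$. The
instanton contributions are therefore $\alpha=-2a\omega$ and
$\beta=[\,b+O(\as)a\,]\omega$. Inserting them in eq.~(\ref{choi}), we get
\begin{equation}
\delta\xi\big|_{\rm inst}=2\omega\,\frac{b+O(\as)\,a}{a+b}=O(\as)\,\omega .
\label{inst}
\end{equation}

The value $2\omega$ in ref.~\cite{choi} was read off from the invariance of
$X$ under the reparametrization $M\to\bar M$. That reparametrization is
legitimate. Identifying it with the instanton contribution, however, amounts
to assuming that $X$ has no direct term. In fact the operators in $X$ and $A$
coincide on an instanton, so at leading order they have the same direct term.

Eqs.~(\ref{RXRA}) and (\ref{inst}) remove the uncertainty identified in
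ref.~\cite{choi} when the coupling is weak. They do not justify
$z\simeq0.54$, because the truncation to a single operator is itself
uncontrolled \cite{luty}. For a controlled result the meson energy must be
small compared with the binding energy. We therefore turn to
$H\to\phi\,\ell\nu$.

The scalar form factor is defined by
\[
(P-p)_\mu\vev{\phi(p)|\bar Q_2\gamma^\mu Q_1|H(P)}
=(M_H^2-M_\phi^2)\,f_0(p_0).
\]
For a massive lepton, the angular distribution separates $f_0^2$ from the
vector form factor. In the decay region $f_0$ is real and analytic, so the
data determine it up to an overall sign. We study the renormalization group
invariant ratio
\begin{equation}
S(p_0)=\frac{\vev{\phi|\bar Q_2Q_1|H}}{\vev{0|\bar Q_2i\gamma_5Q_1|H}}
=\frac{m_1+m_2}{m_1-m_2}\left(1-\frac{M_\phi^2}{M_H^2}\right)
\frac{f_0(p_0)}{f_H}.
\label{S}
\end{equation}
The second equality holds up to a constant phase. It follows from the vector
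and axial Ward identities of the heavy quarks.

The state $H$ is stable in QCD. With $m_r=m_1m_2/(m_1+m_2)$, its radius and
binding energy at leading order are
\[
r_0=\frac{3}{4m_r\as},\qquad \varepsilon=\frac{1}{2m_rr_0^2}.
\]
Radial and orbital excitations, color octet pairs and pairs of heavy mesons
all lie at least $3\varepsilon/4$ above $H$. For large $m$ this gap, and also
the hyperfine splitting, greatly exceed $\Lambda$ and $p_0$. All these states
can then be integrated out in perturbation theory \cite{peskin,pnrqcd}. What
remains is three-flavor QCD together with a colorless spinless field $h$ for
$H$. In the normalization of eq.~(\ref{S}), the scalar density becomes
$\sum_nC_nO_nh$. Here $O_n$ is a local operator of the light fields which is
a pseudoscalar in the rest frame, and $C_n=O(m^{-d})$ if $O_n$ has dimension
$d$. The leading operator is $J_0$, not $T$. We now show that the two can be
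separated by their dependence on $p_0$.

First we bound the nonlocal terms, in which $h$ scatters off the light fields
before it is annihilated. Parity forbids $H\to H\phi$, so there is no pole at
$p_0=0$. The leading interaction is $h^\dagger h\,\bar q\gamma_0q$, with a
coefficient $O(m^{-2})$. Its product with $J_0$ is odd under charge
conjugation of the light fields, and cannot create $\phi$. Every other
product is $O(m^{-6})$.\footnote{Keeping the vector partner of $H$ as a field
does not change this counting. The scalar density cannot annihilate it
without a light operator. At order $m^{-5}$ one again meets only the product
of a vector and an axial current.} Heavy quark loops also add $O(m^{-2})$
terms to the light lagrangian. These are Lorentz invariant, and we include
them in the light matrix elements. Through order $m^{-5}$, then, $S$ is a sum
of matrix elements of local operators with $d\leq5$.

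Each such operator is a Lorentz tensor contracted with the velocity of $H$.
The matrix element of a tensor of rank $n$ is built from $p_\mu$ and
invariant tensors of even rank. It is thus a polynomial in $p_0$, which is
even or odd according as $n$ is even or odd. Its degree is at most $d-2$,
since gauge invariant operators have twist at least two.

Moreover, $n$ and $d$ are either both even or both odd. This is true for each
of the building blocks $D_\mu$, $G_{\mu\nu}$, $M^\dagger M$ and
$\bar q\gamma_\mu(1\pm\gamma_5)q$. A chirality changing bilinear has even
rank and dimension three, but in perturbation theory it must be accompanied
by an odd power of $M$, so the rule holds for it as well. Hence all operators
of dimension three and five give odd polynomials, which vanish at $p_0=0$.
Among them are $J_0$, the operator $O_\mu$ behind $B(\phi)$, and the twist
two operators of spin three.

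The even part comes from the dimension four operators in (\ref{list}), which
we take to be $T$, $\partial\!\cdot\!J$ and $\partial_0J_0$. To all orders in
$\as$, we arrive at
\begin{equation}
S(p_0)=C\,t(\phi)+C'F_0(\phi)M_\phi^2
+s_1p_0+s_2p_0^2+s_3p_0^3+O(m^{-6}).
\label{OPE}
\end{equation}
The coefficients $C$ and $C'$ are $O(m^{-4})$ and do not depend on $M$ or
$\phi$. The constants $s_i$ contain unknown matrix elements, but the
combination (\ref{fbar}) removes them exactly, because the fourth difference
of a cubic vanishes.

The operator $\bar qM_Ii\gamma_5q$, which would bring back the ambiguity
(\ref{KM}), violates the axial $U(1)$ symmetry of perturbation theory. It can
enter the expansion only through instantons whose size is set by the heavy
scales. Their weight is $e^{-2\pi/\as}=O(\Lambda^9/m^9)$ \cite{thooft}.
Instantons of hadronic size belong to $t(\phi)$, and for the pion they are
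already accounted for in eq.~(\ref{tpi}).

It remains to compute $C$. We place the pair in a slowly varying gluon field,
in the gauge where the potential vanishes at the center of mass. Let $c^a$ be
the color charge of the quark, and let $\sigma_{1,2}$ be the Pauli matrices
of the quark and the antiquark. On a color singlet the antiquark has charge
$-c^a$, and $\vev{c^ac^b}=\delta^{ab}/6$. The dipole couplings between the
singlet and the octet are
\begin{equation}
V_E=-g\,c^a\,r_iE^a_i,\qquad
V_B=-g\,c^a\left(\frac{\sigma_{1j}}{2m_1}-\frac{\sigma_{2j}}{2m_2}\right)B^a_j .
\end{equation}
On the spin singlet $\chi_0$, the bracket in $V_B$ equals $\sigma_{1j}/2m_r$.

We measure lengths in units of $r_0$, so that the ground state is
$\Psi=e^{-r}\chi_0$. The singlet and octet hamiltonians, measured from the
ground state energy in units of $\varepsilon$, are
\[
h_{s,o}=-\nabla^2+1+\frac{2\lambda_{s,o}}{r},\qquad
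\lambda_s=-1,\quad\lambda_o=\frac18 .
\]
The two orderings of $V_E$ and $V_B$ in second order perturbation theory give
the color singlet, spin triplet, $P$-wave admixture
\begin{equation}
\delta\Psi=\frac{g^2E^a_iB^a_j}{6}\,\frac{r_0}{2m_r\varepsilon^2}\;
\Phi_i\,\sigma_{1j}\chi_0,\qquad
\Phi_i=h_s^{-1}\left(r_i\,h_o^{-1}+h_o^{-1}r_i\right)e^{-r}.
\end{equation}
The inverses exist, since $h_o\geq1$, and $h_s\geq3/4$ on $P$-waves.

For a pair with relative momentum $k$ and Pauli spinors $\xi_1,\xi_2$, the
Dirac bilinears at leading order are $\bar v\gamma_5u=-\xi_2^\dagger\xi_1$
and $\bar vu=-\xi_2^\dagger\,\sigma\!\cdot\!k\,\xi_1/2m_r$. The pseudoscalar
density thus measures $\chi_0^\dagger\Psi$ at the origin, while the scalar
density measures $\chi_0^\dagger(\sigma_1\!\cdot\!k/2m_r)\,\delta\Psi$, with
$k=-i\nabla/r_0$. Using
$\chi_0^\dagger\sigma_{1l}\sigma_{1j}\chi_0=\delta_{lj}$ and
$2m_r\varepsilon=1/r_0^2$, we find that their ratio is, up to a phase,
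\begin{equation}
\frac{r_0^4}{6}\,g^2E^a_iB^a_j\;\partial_j\Phi_i(0).
\label{ratio}
\end{equation}

The function $\Phi_i$ is elementary. For $Y=1$ ($l=0$) or $Y=r_i$ ($l=1$),
direct differentiation gives
\begin{equation}
h_{s,o}\,(r^nYe^{-r})=
\left[2(n+l+1+\lambda_{s,o})\,r^{n-1}-n(n+2l+1)\,r^{n-2}\right]Ye^{-r}.
\label{rec}
\end{equation}
It follows that
\begin{equation}
h_o^{-1}e^{-r}=\left(\frac{32}{153}+\frac{4r}{17}\right)e^{-r},\qquad
h_o^{-1}r_ie^{-r}=\left(\frac{64}{425}+\frac{4r}{25}\right)r_ie^{-r}.
\label{octet}
\end{equation}
Hence $h_s\Phi_i=(1376+1512\,r)\,r_ie^{-r}/3825$, and eq.~(\ref{rec}) shows
that the solution is
\begin{equation}
\Phi_i=\frac{1948+974\,r+252\,r^2}{3825}\;r_i\,e^{-r}.
\end{equation}
So $\partial_j\Phi_i(0)=(1948/3825)\,\delta_{ij}$. Since
$g^2E^a_iB^a_i=\pm8\pi^2T$, eq.~(\ref{ratio}) yields\footnote{As a check,
eq.~(\ref{octet}) with $\vev{r^2}=3$ and $\vev{r^3}=15/2$ gives
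$\vev{r_ih_o^{-1}r_i}=702/425$. The energy shift of second order in $V_E$ is
then $-\frac12g^2E^2\cdot\frac{78}{425}\,r_0^2/\varepsilon$. This is the
known chromopolarizability of the ground state \cite{vl,voloshin04}.}
\begin{equation}
|C|=\frac{7792\,\pi^2}{11475}\;r_0^4\,\left[1+O(\as\ln\as)\right].
\label{C}
\end{equation}

The error in eq.~(\ref{C}) comes from radiative corrections to the
potentials, the dipole couplings and the densities. It contains $\ln\as$
because they involve the scales $m$, $m\as$ and $m\as^2$. Relativistic
corrections, and contact terms in which the density itself emits a gluon, are
smaller than the term kept by $\varepsilon/m=O(\as^2)$. A light quark
operator requires both gluons to end on a light quark line. Its coefficient
is then of order $g^4r_0^4$, so $C'/C=O(\as^2)$ up to logarithms. For the
same reason, eliminating $\bar qMi\gamma_5q$ does not affect $C$ at leading
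order.

We can now assemble the result. Let $\bar S$ be the combination (\ref{fbar})
formed from $S$, for $\phi=\pi^0$. By eq.~(\ref{tpi}), the $C'$ term of
eq.~(\ref{OPE}) is a correction of order $M_\pi^2/\Lambda^2$, and
\begin{equation}
\bar S=\frac{C}{2}\,z\,F_\pi M_\pi^2
\left[1+O(M_\pi^2/\Lambda^2)+O(\Lambda^2/m^2)\right].
\label{allorders}
\end{equation}
This holds to all orders in $\as$ and $m_s$. Inserting eqs.~(\ref{S}) and
(\ref{C}) gives eq.~(\ref{main}). To the same accuracy, $r_0$ can be
eliminated in favor of measurable quantities through
$f_H^2M_H=12/\pi r_0^3$. Eq.~(\ref{OPE}) also shows that the ratio of
$\bar S$ for the $\pi^0$ and the $\eta$ tends to $R_A$, the quantity sought
in ref.~\cite{donoghue}.

There is no conflict with the invariance of the chiral lagrangian under
(\ref{KM}). That invariance requires the coefficient of $\vev{M_I\phi}$ in
each amplitude to be adjustable. In $\bar S$ the heavy quark limit ties this
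coefficient to the anomaly, and the freedom is lost. For example, $m_u=0$
would make $\bar f_0$ three times as large as $m_u/m_d=1/2$ would, for the
same $F_\pi$ and $M_\pi$.

The practical reach of eq.~(\ref{main}) is limited. The charm quark is too
light for the expansion to be accurate in the physical $B_c$, and the rate is
small. For a soft pion, the scalar part of the spectrum is
\[
\frac{d\Gamma}{dp_0}=\Gamma(H\to\ell\nu)\,
\frac{|\vec p\,|\,f_0^2}{4\pi^2f_H^2}.
\]
For orientation, take $f_H\simeq0.43$ GeV, $M_H\simeq6.27$ GeV and
$m_1/m_2\simeq3$. Then $r_0\simeq1.5$ GeV$^{-1}$ and
$|\bar f_0|\simeq0.006\,z$. If $f_0$ is replaced by this constant, the region
$p_0<0.4$ GeV carries about $3\times10^{-7}z^2$ of the leptonic rate. The
method therefore does not compete numerically with the lattice.

In summary, the ambiguity in $m_u/m_d$ is not intrinsic to quarkonium decays.
In $\psi'\to J/\psi\,\phi$, the coefficient $\delta\xi$ vanishes with $\as$,
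and its leading instanton contribution cancels because the instanton solves
the field equations. The separate problem of infinitely many operators is
absent in $H\to\pi^0\ell\nu$ with a soft pion. There the scalar form factor
at zero pion energy isolates $\vev{\pi^0|G\tilde G|0}$ with a perturbative
coefficient. For sufficiently heavy quarks, this decay determines $m_u/m_d$
through eq.~(\ref{main}), to all orders in $m_s$ and without any
nonperturbative QCD calculation.

\end{document}
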